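\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\Bgp}{{\Z^{\N}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Powers of Menger-bounded groups]{Powers of Menger-bounded groups and independent colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machura, Shelah, and Tsaban proved, from a weak form of the Continuum
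Hypothesis, that for each $k$ some subgroup of the Baer-Specker group $\Bgp$
has a Menger-bounded $k$-th power and a $(k+1)$-st power that is not
Menger-bounded. We give a short, self-contained proof, in which the generators
are defined by one formula from an independent family of colorings of $\N$.
The same proof works whenever there are infinitely many near-coherence classes
of ultrafilters.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,+)$ be an abelian topological group. We are concerned with the
following properties, which go back to Okunev and Ko\v{c}inac.

\begin{defn}
$G$ is \emph{Menger-bounded} if, given neighborhoods $U_0,U_1,\dots$ of $0$,
one can choose finite sets $F_0,F_1,\ldots\subseteq G$ such that the sets
$F_n+U_n$ cover $G$. It is \emph{Scheepers-bounded} if the choice can always be
made so that every finite subset of $G$ lies in one of the sets $F_n+U_n$.
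\end{defn}

Babinkostova, Ko\v{c}inac, and Scheepers \cite{BKS} showed that the second
property amounts to the Menger-boundedness of all finite powers of $G$.
Machura, Shelah, and Tsaban \cite{MST} separated the two properties. Under a
hypothesis $\fd'(\cP)=\fd$, recalled in Section~\ref{sec:main}, they constructed
for each $k$ a group $G\le\Bgp$ with $G^k$ Menger-bounded and $G^{k+1}$ not
Menger-bounded. For $k\ge2$ this cannot be done in ZFC alone, by results of
Banakh--Zdomskyy and Mildenberger--Shelah (see \cite[Section~1]{MST}).
Mildenberger \cite{MilBG} weakened the hypothesis to $\fd\le\fr$, and showed
that the conclusion is also consistent with $\fr<\fd$.

We give a simpler proof of the Machura--Shelah--Tsaban theorem
(Theorem~\ref{main}). We keep the basic idea of \cite{MST}: Generators come in
large $(k+1)$-tuples, and on suitable long intervals each tuple is annihilated
by a prescribed $k\times(k+1)$ matrix. In \cite{MST}, each tuple is fitted to
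the group generated so far. This requires families of functions closed under a
list of operations, auxiliary functions that measure minimal integer solutions
of linear systems, and a preservation argument by induction on the length of a
linear combination. None of these is needed here. We choose the
\emph{directions} of all tuples in advance, as an independent family of
colorings of $\N$, by a short recursion that involves no algebra. Independence
then lets us estimate each term of a linear combination separately, at the same
place.

The proof is complete in Sections~\ref{sec:BS} and~\ref{sec:main}, and uses no
result from the literature. Section~\ref{sec:weak} is a supplement. There we
recover Mildenberger's theorem for $\fd\le\fr$, and show that our colorings
exist exactly when there are infinitely many near-coherence classes of
ultrafilters. Two filters that are not nearly coherent were used earlier by
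Banakh, Nickolas, and Sanchis \cite{BNS} to obtain two Menger-bounded groups
whose product is not Menger-bounded. For sets of reals, see Szewczak, Tsaban,
and Zdomskyy \cite{STZ}.

\section{Boundedness in powers of the Baer-Specker group}\label{sec:BS}

Throughout, $\N=\{0,1,\dots\}$, intervals are intervals of natural numbers, and
\emph{increasing} means strictly increasing. We write $\|v\|$ for the maximum
norm of a vector $v$, and $\|A\|$ for the corresponding operator norm of a
matrix $A$.

The group $\Bgp$ carries the product topology. For $G\le\Bgp$, we view $G^r$ as
a subgroup of $(\Z^r)^\N$. The following lemma is the part that we need of the
characterization in \cite[Section~2]{MST}. The argument for (2) is attributed
there to Banakh and Zdomskyy, and to Simon.

\begin{lem}\label{crit}
Let $H$ be a subgroup of $(\Z^r)^\N$.
\begin{enumerate}
\item If $H$ is Menger-bounded, then there is $f\in\NN$ such that each $g\in H$
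satisfies $\|g(n)\|\le f(n)$ for some $n$.
\item If each $g\in H$ satisfies $\max_{i\le n}\|g(i)\|\le n^2$ for infinitely
many $n$, then $H$ is Menger-bounded.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $V_n=\{g\in H : g\text{ vanishes on }[0,n]\}$ form a neighborhood base
at $0$.

(1) Write $H=\bigcup_n(F_n+V_n)$ with each $F_n$ finite, and take
$f(n)\ge\|a(n)\|$ for all $a\in F_n$.

(2) Given neighborhoods $U_j$ of $0$, choose $m_0<m_1<\dots$ with
$V_{m_j}\subseteq U_j$. The members of
$$B_j=\Bigl\{g\in H : \max_{i\le m_j}\|g(i)\|\le m_{j+1}^2\Bigr\}$$
have only finitely many restrictions to $[0,m_j]$, so
$B_j\subseteq F_j+V_{m_j}$ for a finite $F_j\subseteq H$. Given $g\in H$, take
$n\ge m_0$ as in the hypothesis, and $j$ with $m_j\le n<m_{j+1}$. Then
$g\in B_j\subseteq F_j+U_j$.
\end{proof}

\section{The main theorem}\label{sec:main}

A set $D\subseteq\NN$ is \emph{dominating} if each member of $\NN$ is eventually
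bounded by a member of $D$. The least cardinality of such a set is the
uncountable cardinal $\fd$. For $f\in\NN$ and an increasing $h\in\NN$, let
$$[f\ll h]=\{m : f(h(m))<h(m+1)\}.$$

\begin{defn}[\cite{MST}]
Let $\cP=\{I_l : l\in\N\}$ be a partition of $\N$ in which every piece contains
infinitely many pairs $m,m+1$. Then $\fd'(\cP)$ is the least cardinality of a
set $Y\subseteq\NN$ for which no increasing $h\in\NN$ has the following
property: For all $f\in Y$ and all $l$, the set $I_l\cap[f\ll h]$ contains
infinitely many pairs $m,m+1$.
\end{defn}

\begin{thm}[Machura--Shelah--Tsaban]\label{main}
Suppose that $\fd'(\cP)=\fd$ for some $\cP$, and let $k\ge1$. Then $\Bgp$ has a
subgroup $G$ such that $G^k$ is Menger-bounded and $G^{k+1}$ is not.
\end{thm}

We use only the following immediate consequence of the hypothesis.
\begin{itemize}
\item[$(*)$] For each $Y\subseteq\NN$ with $|Y|<\fd$, there are an increasing
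$h\in\NN$ and a partition $\{I_l : l\in\N\}$ of $\N$ such that
$I_l\cap[f\ll h]$ is infinite for all $f\in Y$ and all $l$.
\end{itemize}

Fix increasing functions $d_\alpha\in\NN$, $\alpha<\fd$, such that for each
$f\in\NN$ there is $\alpha$ with $f(n)<d_\alpha(n)$ for \emph{all} $n$. To get
them, close a dominating set of increasing functions, of size $\fd$, under
addition of constants.

Here is the plan. The $\alpha$-th tuple of generators is a sequence $x_\alpha$
of vectors in $\Z^{k+1}$, whose $i$-th term has length $d_\alpha(i)$. The
lengths alone prevent $G^{k+1}$ from being Menger-bounded. For $G^k$, we wish to
bound $Ax_\alpha$ on $[0,n]$ by a multiple of $n$, where $A$ is a
$k\times(k+1)$ matrix. Only the places $i$ with $i\le n\le d_\alpha(i)$ can
cause trouble, and there $x_\alpha(i)$ should point into the kernel of $A$. The
next definition says that this can be arranged for finitely many $\alpha$ at
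once.

\begin{defn}\label{ind}
Let $S$ be a countably infinite set, and let $c_\alpha\colon\N\to S$ for
$\alpha<\fd$. For a finite partial function $p$ from $\fd$ to $S$, let $J_p$ be
the set of all $n$ such that
$$c_\alpha(i)=p(\alpha)\quad\text{whenever }\alpha\in\dom(p)\text{ and }
i\le n\le d_\alpha(i).$$
The colorings $c_\alpha$ are \emph{independent} if every $J_p$ is infinite.
\end{defn}

This is the classical notion of an independent family of functions, with the
point $n$ replaced by an interval that ends at $n$ and depends on $\alpha$.

\begin{lem}\label{col}
If $(*)$ holds, then there are independent colorings.
\end{lem}

\begin{proof}
Write $S=\{u_l : l\in\N\}$. We define $c_\alpha$ by recursion on $\alpha<\fd$.
Assume that $J_p$ is infinite for each finite $p$ with
$\dom(p)\subseteq\alpha$ (note that $J_\emptyset=\N$). For each such $p$, let
$$f_p(m)=\min\{n\in J_p : n>d_\alpha(m)\}.$$
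There are at most $|\alpha|+\aleph_0<\fd$ such functions. Apply $(*)$ to them,
and let $c_\alpha$ be $u_l$ on $[h(m),h(m+1))$ for $m\in I_l$, and arbitrary
below $h(0)$.

Fix $p$ and $l$. For $m\in I_l\cap[f_p\ll h]$, the number $n=f_p(h(m))$ lies in
$J_p$, and
$$h(m)\le d_\alpha(h(m))<n<h(m+1).$$
If $i\le n\le d_\alpha(i)$, then $h(m)<i<h(m+1)$, and so $c_\alpha(i)=u_l$. Thus
$n\in J_{p\cup\{(\alpha,u_l)\}}$. There are infinitely many such $m$, so this
set is infinite. As the functions $p$ are finite, the assumption persists at
limit stages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take independent colorings $c_\alpha$ with values in
$S=\{u\in\Q^{k+1} : \|u\|=1\}$. Rounding each coordinate down, define
$$x_\alpha(i)=\lfloor d_\alpha(i)\,c_\alpha(i)\rfloor\in\Z^{k+1}.$$
The coordinates of $d_\alpha(i)c_\alpha(i)$ lie between the integers
$\pm d_\alpha(i)$, and one of them equals $\pm d_\alpha(i)$. Hence
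$\|x_\alpha(i)\|=d_\alpha(i)$. Let $G\le\Bgp$ be generated by the $k+1$
coordinate sequences of all $x_\alpha$, $\alpha<\fd$.

\subsubsection*{The power $k+1$}
For each $f\in\NN$, some $x_\alpha\in G^{k+1}$ satisfies
$\|x_\alpha(n)\|=d_\alpha(n)>f(n)$ for all $n$. By Lemma~\ref{crit}(1),
$G^{k+1}$ is not Menger-bounded.

\subsubsection*{The power $k$}
Each $g\in G^k$ has the form $g=\sum_{\alpha\in F}A_\alpha x_\alpha$, where
$F\subseteq\fd$ is finite and the $A_\alpha$ are integer $k\times(k+1)$
matrices. For each $\alpha\in F$, choose $p(\alpha)\in S$ in the kernel of
$A_\alpha$. Let $0<n\in J_p$, $i\le n$, and $\alpha\in F$.

If $d_\alpha(i)<n$, then $\|x_\alpha(i)\|<n$. Otherwise
$c_\alpha(i)=p(\alpha)$, so $x_\alpha(i)$ is within distance $1$ of the kernel
of $A_\alpha$. In both cases, $\|A_\alpha x_\alpha(i)\|\le\|A_\alpha\|\,n$.
Therefore
$$\max_{i\le n}\|g(i)\|\le n\sum_{\alpha\in F}\|A_\alpha\|\le n^2$$
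for all large enough $n$ in the infinite set $J_p$. By Lemma~\ref{crit}(2),
$G^k$ is Menger-bounded.
\end{proof}

\section{Weaker hypotheses}\label{sec:weak}

The last proof needs nothing beyond the existence of independent colorings. We
now determine when they exist.

A set $I\subseteq\N$ \emph{splits} $X$ if $X\cap I$ and $X\setminus I$ are both
infinite. The cardinal $\fr$ is the least size of a family of infinite subsets
of $\N$ such that no single set splits all of its members. The next proposition
gives Mildenberger's strengthening \cite{MilBG} of Theorem~\ref{main}. Its proof
is a standard argument with interval partitions; compare \cite{Blass} and
\cite[Section~2.1]{STZ}.

\begin{prop}
If $\fd\le\fr$, then $(*)$ holds.
\end{prop}

\begin{proof}
Let $|Y|<\fd$. Enlarging the members of $Y$, we may assume that they are
increasing. Take an increasing $g$ that is not eventually bounded by any
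$f\circ f$ with $f\in Y$, and an increasing $h$ with $g(h(m))<h(m+1)$ for all
$m$. For $f\in Y$, the set $[f\ll h]$ is infinite. Otherwise, for all large $m$
and all $n\in[h(m),h(m+1))$ we would have
$$g(n)<h(m+2)\le f(h(m+1))\le f(f(h(m)))\le f(f(n)).$$
Since $|Y|<\fr$, we can choose successively pairwise disjoint sets
$I_0,I_1,\dots$ such that $I_l$ splits $[f\ll h]\setminus\bigcup_{j<l}I_j$ for
all $f\in Y$. Add the unused numbers to $I_0$.
\end{proof}

Nonprincipal ultrafilters $\cU,\cV$ on $\N$ are \emph{nearly coherent} if
$\pi(\cU)=\pi(\cV)$ for some finite-to-one $\pi\in\NN$, where
$\pi(\cU)=\{Y : \pi^{-1}[Y]\in\cU\}$. This is an equivalence relation. The next
proof uses two published results.
\begin{enumerate}
\item[(a)] (Banakh--Blass \cite{BB}) If there are infinitely many near-coherence
classes, then $\beta\N\setminus\N$ has an infinite closed subset, no two members
of which are nearly coherent.
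\item[(b)] (Hewitt--Marczewski--Pondiczery \cite[2.3.15]{Eng}) A product of at
most $2^{\aleph_0}$ separable spaces is separable.
\end{enumerate}

\begin{thm}\label{nc}
Independent colorings exist if, and only if, there are infinitely many
near-coherence classes.
\end{thm}

\begin{proof}
$(\Rightarrow)$ For each $u\in S$, take a nonprincipal ultrafilter $\cU_u$
containing all sets $J_{\{(\alpha,u)\}}$, $\alpha<\fd$. Let $u\ne v$, and let
$\pi$ be finite-to-one. Choose $\alpha$ such that
$d_\alpha(i)\ge\max\{n : \pi(n)=\pi(i)\}$ for all $i$. If
$n\in J_{\{(\alpha,u)\}}$ and $n'\in J_{\{(\alpha,v)\}}$ had the same image
under $\pi$, then $i=\min\{n,n'\}$ would satisfy $u=c_\alpha(i)=v$. So these two
sets have disjoint images, and $\pi(\cU_u)\ne\pi(\cU_v)$.

$(\Leftarrow)$ Let $C$ be a closed set as in (a), and let $\cU_t$, $t\in\N$, be
distinct points forming a discrete subspace of $C$. A finite-to-one $\pi$ acts
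continuously and injectively on the compact set $C$, so the points $\pi(\cU_t)$
are also distinct and form a discrete subspace. Thus there are sets
$Y_t\in\pi(\cU_t)$ with $Y_t\notin\pi(\cU_s)$ for $s\ne t$. The sets
$\pi^{-1}[Y_t\setminus\bigcup_{s<t}Y_s]\in\cU_t$ have pairwise disjoint images
under $\pi$.

By (b), there are functions $\sigma_t\colon\fd\to S$, $t\in\N$, such that every
finite partial function from $\fd$ to $S$ is extended by one of them.

Fix $\alpha$, and take $0=h(0)<h(1)<\dots$ with $d_\alpha(h(m))<h(m+1)$ for all
$m$. For $e=0,1$, let $\pi_e$ be $\lfloor(m+e)/2\rfloor$ on $[h(m),h(m+1))$.
Each interval $[i,d_\alpha(i)]$ lies in some $[h(m),h(m+2))$, so $\pi_0$ or
$\pi_1$ is constant on it. Intersecting the sets obtained above for $\pi_0$ and
for $\pi_1$, we get sets $X_t\in\cU_t$ such that no interval $[i,d_\alpha(i)]$
meets two of them. Let $c_\alpha(i)=\sigma_t(\alpha)$ if $[i,d_\alpha(i)]$ meets
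$X_t$, and let $c_\alpha(i)$ be arbitrary if there is no such $t$. Then
$J_{\{(\alpha,\sigma_t(\alpha))\}}$ contains $X_t$, and so belongs to $\cU_t$.

Each finite $p$ is extended by some $\sigma_t$. Then $J_p\in\cU_t$, so $J_p$ is
infinite.
\end{proof}

\begin{cor}\label{cor}
If there are infinitely many near-coherence classes of ultrafilters, then for
each $k\ge1$ there is $G\le\Bgp$ such that $G^k$ is Menger-bounded and
$G^{k+1}$ is not. \qed
\end{cor}

\begin{rem}
The hypothesis of Corollary~\ref{cor} is strictly weaker than $\fd\le\fr$.
Indeed, Mildenberger \cite{MilNC} showed that it is consistent with $\fu<\fd$,
where $\fu$ is the ultrafilter number, and $\fr\le\fu$ \cite{Blass}. We do not
know whether it is necessary for the conclusion.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BKS}
L. Babinkostova, Lj. D. R. Ko\v{c}inac, and M. Scheepers,
\emph{Combinatorics of open covers (XI): Menger- and Rothberger-bounded groups},
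Topology and its Applications \textbf{154} (2007), 1269--1280.

\bibitem{BB}
T. Banakh and A. Blass,
\emph{The number of near-coherence classes of ultrafilters is either finite or
$2^{\mathfrak{c}}$}, in: Set Theory, Trends in Mathematics, Birkh\"auser, 2006,
257--273.

\bibitem{BNS}
T. Banakh, P. Nickolas, and M. Sanchis,
\emph{Filter games and pathological subgroups of a countable product of lines},
Journal of the Australian Mathematical Society \textbf{81} (2006), 321--350.

\bibitem{Blass}
A. Blass, \emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Eng}
R. Engelking, \emph{General Topology}, second edition, Heldermann, 1989.

\bibitem{MST}
M. Machura, S. Shelah, and B. Tsaban, \emph{Squares of Menger-bounded groups},
Transactions of the American Mathematical Society \textbf{362} (2010),
1751--1764.

\bibitem{MilNC}
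H. Mildenberger,
\emph{There may be infinitely many near-coherence classes under $\fu<\fd$},
Journal of Symbolic Logic \textbf{72} (2007), 1228--1238.

\bibitem{MilBG}
H. Mildenberger, \emph{Cardinal characteristics for Menger-bounded subgroups},
Topology and its Applications \textbf{156} (2008), 130--137.

\bibitem{STZ}
P. Szewczak, B. Tsaban, and L. Zdomskyy,
\emph{Finite powers and products of Menger sets},
Fundamenta Mathematicae \textbf{253} (2021), 257--275.

\end{thebibliography}

\end{document}
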